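\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathbf{a}}
\newcommand{\fF}{\mathbf{F}}
\newcommand{\fZ}{\mathbf{Z}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}

\title{Dehn twists along spherical space forms via low energy polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
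\maketitle

\begin{abstract}
We give a short proof of the theorem of Mak and Wu that the Dehn twist along a Lagrangian $S^n/\Gamma$ sends each object of the Fukaya category to the cone of an equivariant evaluation map. The proof uses the action filtration, the monotonicity lemma and one constant triangle.
\end{abstract}

\tableofcontents

\section{Introduction}

Seidel proved that the Dehn twist along a Lagrangian sphere acts on objects of the Fukaya category as the cone of an evaluation map \cite{Se03}, \cite{Se08}. The morphism that compares the two comes from counting sections of a Lefschetz fibration. A Lagrangian $S^n/\Gamma$ also has a Dehn twist, but in general the corresponding fibration has a singular total space. Mak and Wu \cite{MW} found the formula in this case, and proved it by stretching the neck and classifying the resulting holomorphic buildings.

\begin{question}
Can the twist formula be proved within ordinary Lagrangian Floer theory, with neither a fibration nor a degeneration?
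\end{question}

We show that it can. Let $\K$ be any field, and let $\Gamma\subset SO(n+1)$ be a finite subgroup acting freely on $S^n$ with spin quotient. Let $P$ be a Lagrangian submanifold, identified with $S^n/\Gamma$, of a Liouville manifold $M$. The model Dehn twist of $T^*S^n$ commutes with $\Gamma$, so it defines a symplectomorphism $\tau_P$ of $M$ supported near $P$. We grade $\tau_P$ so that it acts trivially away from $P$.

A \emph{brane} is a closed exact Lagrangian with a grading, a spin structure and a finite rank local system over $\K$. Branes are the objects of the Fukaya category $\cF$, and we identify them with their Yoneda modules in the category $\cF^{\mathrm{perf}}$ of perfect right modules. Let $\cP$ be $P$ with the local system given by the regular representation $\K[\Gamma]$.

\begin{thm}[{\cite[Theorem 1.2]{MW} for $n\ge3$}]\label{t:main}
Let $(M^{2n},\omega)$ be a Liouville manifold with $2c_1(M)=0$ and $n\ge 2$. For every brane $\cE$ there is a quasi-isomorphism in $\cF^{\mathrm{perf}}$
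\[
\tau_P(\cE)\simeq T(\cE):=\Cone\big(CF(\cP,\cE)\otimes_\Gamma\cP\xrightarrow{ev_\Gamma}\cE\big).
\]
\end{thm}

Here is the idea. Put $L=\tau_P(\cE)$ and $X=\tau_P^{-1}(L')$, where $L'$ is a push-off of $L$. A morphism $T(X)\to L$ is given by a cocycle in an explicit finite dimensional complex. We choose $L'$ to be disjoint from $L$ in a neighborhood $U$ of $P$, and we make the twist very thin. Polygons of small area then cannot cross a shell around $P$, so at low energy every complex splits into an inner and an outer part. The inner parts cancel because of one triangle in $T^*S^n$. The outer parts do not see the twist, so the continuation element from $L'$ to $L$ is a quasi-isomorphism $T(X)\to L$ at low energy. Finally, the obstructions to correcting it to a true cocycle lie in degree one and nonzero action. Our push-off has no intersection points of this kind with $L$.

\subsection*{Relation to earlier work}

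\begin{itemize}
\item The proof in \cite{MW} requires SFT compactness, transversality and gluing, index computations for Reeb chords and orbits, a bifurcation analysis and a comparison of orientations. Its local counts rely on Seidel's theorem. None of these is used here, so the case $\Gamma=1$ also reproves Seidel's theorem for $n\geq 2$. From \cite{MW} we take the definition of $T$, the plan of finding the cocycle directly, and the lifting of local counts to $T^*S^n$. As there, the theorem is a statement about objects.

\item Proving that a three-term complex is acyclic by looking at its low energy part is Seidel's method, and Lemma \ref{l:triangle} is his deformation to a constant triangle \cite[Sections 1.2 and 3]{Se03}. The description of morphisms out of $T(X)$ by pairs $(c,k)$ is the equivariant form of that in \cite[Sections 5 and 17]{Se08} and \cite[Section 5]{SS}. What we add is the construction of $(c,k)$ by obstruction theory, together with the push-off that makes it work.

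\item Kim \cite{Kim} uses the monotonicity lemma to control the low energy part of Seidel's triangle. Lemma \ref{l:cont} is the standard estimate for continuation elements; compare Kislev and Shelukhin \cite{KS}. Action estimates for a thin handle and the Yoneda lemma also underlie the surgery triangle of Ganatra, Pardon and Shende \cite{GPS}.
\end{itemize}

Section \ref{s:floer} reduces the theorem to finding a cocycle and testing it against three objects. Section \ref{s:package} contains the three geometric lemmas. Section \ref{s:proof} constructs the cocycle and tests it.

\medskip
\noindent\textbf{Standing notation.}
\begin{itemize}
\item $\omega=d\theta$, and $\theta=p\,dq$ on a cotangent bundle.
\item $\pi:T^*S^n\to T^*P$ is the covering map, and bold letters denote lifts.
\item Except for $\cP$, a brane and its Lagrangian have the same name.
\item Signs in $A_\infty$ relations follow \cite{Se08}. We drop the superscript of $\mu^d$ when it is clear.
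\end{itemize}

\section{Floer theory and the algebraic twist}\label{s:floer}

\subsection{Local systems}\label{ss:local}

We use the Fukaya category of \cite[Sections 8--12]{Se08}, with local systems as in \cite{Ab}, and write $CF$ for its morphism spaces. For transverse branes with local systems $E^0,E^1$ and no Hamiltonian perturbation,
\[
CF(L_0,L_1)=\bigoplus_{x\in L_0\cap L_1}\Hom_\K(E^0_x,E^1_x).
\]
A rigid holomorphic polygon contributes to $\mu^d$ its sign times the composite of the inputs with the parallel transports along its sides. Hamiltonian isotopic branes are quasi-isomorphic. One may adjoin to $\cF$ further copies of branes, choosing new perturbation data for the sequences of objects that involve them. The enlarged category contains $\cF$ as a full subcategory, so by restriction of modules it suffices to prove Theorem \ref{t:main} there.

The stalk of $\cP$ at $x$ has basis $\pi^{-1}(x)$. Deck transformations permute this basis freely and commute with parallel transport. Hence $CF(K,\cP)$ and $CF(\cP,K)$ are bounded complexes of finitely generated free left and right $\K[\Gamma]$-modules. For the same reason, $\mu^d$ is equivariant when $\cP$ is its first or last object, and
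\[
\mu(\dots,vg,y,\dots)=\mu(\dots,v,gy,\dots),\qquad g\in\Gamma,
\]
when $\cP$ is the target of $y$ and the source of $v$.

\subsection{Morphisms out of the twist}

Let $X$ be a brane and put $V=CF(\cP,X)$. The module $T(X)$ is given by
\[
T(X)(K)=\big(V\otimes_\Gamma CF(K,\cP)\big)[1]\oplus CF(K,X).
\]
Writing $\fa$ for a nonempty string of composable morphisms, its operations are
\begin{align*}
\mu^1(v\otimes y,x)&=\big((-1)^{|y|-1}\mu^1(v)\otimes y+v\otimes\mu^1(y),\ \mu^1(x)+\mu^2(v,y)\big),\\
\mu((v\otimes y,x),\fa)&=\big(v\otimes\mu(y,\fa),\ \mu(x,\fa)+\mu(v,y,\fa)\big).
\end{align*}

\begin{lemma}\label{l:T}
The module $T(X)$ is an iterated cone of finitely many shifts of $\cP$ and $X$. If $X\simeq X'$, then $T(X)\simeq T(X')$.
\end{lemma}

\begin{proof}
The subcomplexes $V^{\ge j}$ filter $V\otimes_\Gamma\cP$. Since $V^j$ is free, the quotients are finite sums of copies of $\cP[-j]$.

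A quasi-isomorphism $b\in CF^0(X,X')$ induces a morphism $T(X)\to T(X')$. Its second component is $\mu(b,x,\fa)+\mu(b,v,y,\fa)$, where $\fa$ may now be empty. Its first component is $(-1)^{|y|-1}\mu^2(b,v)\otimes y$ for empty $\fa$, and zero otherwise. Tensoring with the bounded free complex $CF(K,\cP)$ preserves quasi-isomorphisms, so the five lemma applies.
\end{proof}

Given another brane $L$, define
\begin{align*}
\cD^j&=CF^j(X,L)\oplus\Hom^{j-1}_\Gamma\big(V,CF(\cP,L)\big),\\
d(c,k)&=\Big(-\mu^1(c),\ v\mapsto(-1)^{|v|}\big(\mu^2(c,v)+\mu^1(kv)-k(\mu^1v)\big)\Big).
\end{align*}
The first two $A_\infty$ relations give $d^2=0$. A cocycle $(c,k)\in\cD^0$ defines a module morphism $T(X)\to L$ by
\begin{equation}\label{e:morphism}
((v\otimes y,x),\fa)\longmapsto\mu(c,x,\fa)+\mu(c,v,y,\fa)+\mu(kv,y,\fa),
\end{equation}
with $\fa$ possibly empty. Indeed, apply the $A_\infty$ relations to the three strings on the right. The only terms of the morphism equation that remain contain $\mu^1(c)$ or $\mu^2(c,v)+\mu^1(kv)-k(\mu^1v)$. Let $\cC$ be the cone of \eqref{e:morphism}, so that
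\begin{equation}\label{e:cone}
\cC(K)=\big(V\otimes_\Gamma CF(K,\cP)\big)[2]\oplus CF(K,X)[1]\oplus CF(K,L).
\end{equation}

\begin{lemma}\label{l:test}
Suppose that $\cC(K_j)$ is acyclic for three branes $K_1\simeq\cP$, $K_2\simeq X$ and $K_3\simeq L$. Then $T(X)\simeq L$.
\end{lemma}

\begin{proof}
By the Yoneda lemma, the complex of module morphisms $hom(N,\cC)$ is acyclic for $N=\cP,X,L$. It is then acyclic for every iterated cone $N$ of shifts of these, and in particular for $N=\cC$. So the identity of $\cC$ is null-homotopic.
\end{proof}

\section{Low energy package}\label{s:package}

\subsection{Action and monotonicity}

Give each exact Lagrangian $L$ a function $h_L$ with $dh_L=\theta|_L$. The \emph{action} of $x\in L_0\cap L_1$, as a generator of $CF(L_0,L_1)$, is $A(x)=h_{L_0}(x)-h_{L_1}(x)$. By Stokes' theorem, a holomorphic polygon $u$ with inputs $x_1,\dots,x_d$ and output $x_0$ has area
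\begin{equation}\label{e:area}
0\le\int u^*\omega=A(x_1)+\dots+A(x_d)-A(x_0).
\end{equation}

Let $U=\{|p|\le3r\}\subset T^*P$, regarded also as a Weinstein neighborhood of $P$ in $M$. We call $\{r\le|p|\le3r\}$ the \emph{shell}. Fix the metric on $U$ of some compatible almost complex structure. We only use domain dependent compatible almost complex structures $J$ that satisfy
\begin{equation}\label{e:tame}
\tfrac12|\xi|^2\le\omega(\xi,J\xi)\le2|\xi|^2\quad\text{on }U.
\end{equation}

\begin{lemma}\label{l:barrier}
Let $\Lambda\subset U$ be a finite union of cotangent fibers. There is $\hbar>0$, depending only on $U$, $\Lambda$ and the metric, with the following property. Let $u$ be a holomorphic polygon in $M$ or $T^*P$, with no vertex in the shell, whose boundary meets the shell only in $\Lambda$. If $u$ has area less than $\hbar$, then it misses $\{|p|=2r\}$.
\end{lemma}

\begin{proof}
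This is the monotonicity lemma. We recall its proof to show that domain dependence does no harm. Cover $\{|p|=2r\}$ by finitely many Darboux charts $(x,y)$ in the shell, in each of which $\Lambda$ is empty or is $\{y=0\}$. Choose $s_0$ such that each ball of radius $s_0$ centered on $\{|p|=2r\}$ lies in a fixed compact part of one chart.

Suppose that $u$ passes through the center of such a ball. For $0<s\le s_0$ let $B_s$ be the concentric closed ball of radius $s$. The set $u^{-1}(B_s)$ is compact. The integral $a(s)$ of $u^*\omega$ over it is positive, because $u$ is not constant. Let $\ell(s)$ be the length of $u$ along $u^{-1}(\partial B_s)$. For almost every $s$, this preimage consists of loops and of arcs with ends on $\Lambda$, so Stokes' theorem for $y\,dx$ gives $a(s)\le C\ell(s)^2$. The coarea formula and \eqref{e:tame} give $\ell(s)\le Ca'(s)$. Here $C$ depends only on the charts and the metric. Integrating the resulting bound on $(\sqrt a)'$ gives $a(s_0)\ge s_0^2/(4C^3)=:\hbar$.
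\end{proof}

\subsection{Continuation elements}

For a $C^2$-small function $f$ on a brane $L$, let $L_f$ be the graph of $df$ in a Weinstein neighborhood of $L$, with the transported brane structure. In that neighborhood $\theta=p\,dq+dH$ with $H|_L=h_L$, and we take $h_{L_f}=f+H$. A critical point $x$ of $f$ then has action $f(x)$ in $CF(L_f,L)$. Put $\|f\|=\max|f|$.

\begin{lemma}\label{l:cont}
If $f$ is Morse, there is a cocycle $e\in CF^0(L_f,L)$ with the following property. Let $K$ be transverse to $L$ and $L_f$, with no triple point. Then $x\mapsto(-1)^{|x|}\mu^2(e,x)$ is homotopic to a chain map $\kappa:CF(K,L_f)\to CF(K,L)$ with a homotopy inverse $\kappa'$. The maps $\kappa$, $\kappa'$ and the three homotopies raise action by at most $3\|f\|$.
\end{lemma}

\begin{proof}
We use the moving boundary condition $L_{tf}$, $t\in[0,1]$, as in the usual proof of Hamiltonian invariance \cite[Section 8]{Se08}. Define $e$ by counting discs with one output along whose boundary $t$ moves monotonically from one end of $[0,1]$ to the other. Define $\kappa$ and $\kappa'$ by counting strips with one side on $K$ and the other side moving in the same way, in the two directions. Gluing the disc to the triangle gives the first homotopy. Shrinking the back-and-forth path of $t$ to a constant gives the homotopies from $\kappa'\kappa$ and $\kappa\kappa'$ to the identity.

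On a moving side, $\theta=d(tf+H)-f\,dt$. In all these problems $t$ has total variation at most $2$, so \eqref{e:area} holds with an error of at most $2\|f\|$. The compactly supported perturbations needed for regularity can be taken so small that they add at most $\|f\|$.
\end{proof}

\subsection{The local triangle}\label{ss:triangle}

Choose a smooth $\alpha:[0,\infty)\to[0,\pi]$ with $\alpha(s)=\pi-s$ near $0$, with $\alpha'<0$ on $[0,1)$, and with $\alpha=0$ on $[1,\infty)$. Let $\sigma_t$ be the unit speed geodesic flow on $T^*S^n\setminus S^n$. For $\nu>0$ the model twist is
\[
\tau_\nu(q,p)=\sigma_{\alpha(\nu|p|)}(q,p),
\]
extended by the antipodal map on $S^n$. We use the same name for the induced maps of $T^*P$ and, for large $\nu$, of $M$. Since $H^1_c(T^*P;\R)=0$, interpolating between profiles shows that $\tau_\nu$ is Hamiltonian isotopic to $\tau_P$. For the same reason $\tau_\nu^*\theta-\theta=d\rho_\nu$ on $T^*P$, with $\rho_\nu$ supported in $\{|p|\le1/\nu\}$. Rescaling the fibers shows that
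\begin{equation}\label{e:rho}
\|\rho_\nu\|=\|\rho_1\|/\nu.
\end{equation}
On cotangent bundles we use almost complex structures of contact type at infinity.

\begin{lemma}\label{l:triangle}
Let $a\ne b$ be points of $S=S^n$, and put $\fF=T_a^*S$ and $\fZ=\tau_\nu^{-1}(T_b^*S)$. Any two of $\fF,S,\fZ$ meet transversally in one point. For each of the boundary conditions $(\fF,S,\fZ)$ and $(S,\fZ,\fF)$, holomorphic triangles have index zero and their signed count is $\pm1$. If $a=-b$, the constant triangle is regular for every $J$.
\end{lemma}

\begin{proof}
For $p\ne0$, the point $\tau_\nu^{-1}(b,p)$ lies over $\exp_b(-\alpha(\nu|p|)p/|p|)$. Near $S$, the map $\tau_\nu^{-1}$ is the antipodal map followed by the time $\nu$ flow of $|p|^2/2$. Hence $\fZ\cap\{|p|<1/\nu\}$ projects diffeomorphically to $S\setminus\{b\}$, and the rest of $\fZ$ lies over $b$. Also $\fZ\cap S=\tau_\nu^{-1}(T_b^*S\cap S)=\{-b\}$. This proves the first claim.

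Suppose that $a=-b$. All three vertices are then $a$, so every triangle has area zero and is constant. In the coordinate $p+iq$, the tangent spaces to $\fF$, $S$ and $\fZ$ at $a$ are $\R^n$, $i\R^n$ and $(1+i\nu)\R^n$. They have the form $e^{i\pi t}\R^n$, with $t=0$, $t=\frac12$ and $t\in(0,\frac12)$ respectively. The degree of an intersection from phase $t_0$ to phase $t_1$ is $n(\lfloor t_1-t_0\rfloor+1)$. So the index $|x_0|-|x_1|-|x_2|$ is $n-n-0=0$ for the first boundary condition and $0-0-0=0$ for the second. An element of the kernel of the linearized operator is a holomorphic triangle in the tangent space, with linear boundary conditions and vertices at $0$. It has area zero, so it vanishes. Thus the constant triangle is regular and the count is $\pm1$.

In general, move $a$ to $-b$ inside $S\setminus\{b\}$. The index does not change. The triangles stay in a compact set by the maximum principle, and nothing bubbles by exactness. No strip can break off, since each pair of Lagrangians has only one intersection point. The parametrized moduli space is therefore a compact oriented cobordism, and the count does not change.
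\end{proof}

\begin{corr}\label{c:local}
Let $F\neq F'$ be fibers of $T^*P$, and put $Z=\tau_\nu^{-1}(F')$. For any brane structures on $F$ and $Z$, the following maps, defined by the triangles in $T^*P$, are bijective:
\begin{align*}
CF(\cP,Z)\otimes_\Gamma CF(F,\cP)&\to CF(F,Z),& v\otimes y&\mapsto\mu^2(v,y),\\
CF(Z,F)&\to\Hom_\Gamma\big(CF(\cP,Z),CF(\cP,F)\big),& x&\mapsto\mu^2(x,\cdot).
\end{align*}
\end{corr}

\begin{proof}
Since $F$ and $Z$ are contractible, we may assume that their local systems are trivial of rank one. The lifts $\fF$ of $F$ form a basis of the stalk of $\cP$ at $F\cap P$, and likewise for $Z$. So the tensor product and the $\Hom_\Gamma$ space have bases indexed by the $\Gamma$-orbits of pairs $(\fF,\fZ)$. The same orbits index $F\cap Z$, through $(\fF,\fZ)\mapsto\pi(\fF\cap\fZ)$.

By the definition of parallel transport in $\cP$, a triangle contributes to the basis element $(\fF,\fZ)$ exactly when it lifts to a triangle with sides on $\fF$, $S$ and $\fZ$. Its vertex on $F\cap Z$ is then $\pi(\fF\cap\fZ)$. Both matrices are therefore diagonal, and their diagonal entries are $\pm1$ by Lemma \ref{l:triangle}.
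\end{proof}

\section{Identification of the two twists}\label{s:proof}

\subsection{The set up}

We make four choices, in order. Only the last depends on $\nu$.

\medskip\noindent\emph{Test objects.} Let $L$ be a Hamiltonian perturbation of $\tau_P(\cE)$, and let $K_1,K_2,K_3$ be Hamiltonian perturbations of $\cP,\cE,\tau_P(\cE)$. We require that $P,L,K_1,K_2,K_3$ are pairwise transverse and that no three of them meet. Below, $K$ stands for each $K_j$.

\medskip\noindent\emph{The push-off.} Around the points $q_i$ of $L\cap P$, choose disjoint closed balls $B_i\subset L$ that miss every $K$. Let $f:L\to\R$ be smooth and zero outside these balls. In the interior of $B_i$ we require $f$ to have just one critical point $m_i$, a nondegenerate extremum with
\[
m_i\ne q_i.
\]
The degree of $m_i$ as an intersection point of $(L_f,L)$ is $0$ or $n$, according to the sign of $f|_{B_i}$. We choose the sign that gives $n$. We then scale $f$ down until $L_f\pitchfork P$, $L_f\cap K=L\cap K$, and
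\begin{equation}\label{e:gap}
\text{distinct actions of generators of $CF(K,L)$ differ by more than $4\|f\|$.}
\end{equation}
Since $df(q_i)\ne0$, the Lagrangians $K_1,K_2,K_3,L,L_f$ meet $P$ in pairwise disjoint sets.

\medskip\noindent\emph{The neighborhood.} Choose $U$ so that these five Lagrangians meet it in a finite union $\Lambda$ of distinct fibers. This is possible because a Lagrangian germ transverse to $P$ has the form $q=\partial\varphi/\partial p$ with $\varphi(p)=O(|p|^2)$. The flow of a cut-off of $\varphi$ fixes $P$ and takes the fiber to the germ. We compose the Weinstein embedding with these flows and take $r$ small. This only conjugates $\tau_P$ by a Hamiltonian diffeomorphism. We also add an exact form to $\theta$ so that $\theta|_U=p\,dq$, and adjust the primitives accordingly, which changes no action. Let $\hbar$ be given by Lemma \ref{l:barrier}.

\medskip\noindent\emph{The thin twist.} The function $f$ has no critical point on the compact subset of $L$ over which $L_f$ lies in $U$. So there are Morse functions $f_\nu\to f$ in $C^\infty$ that equal $f$ near this subset and have no critical point on any $K$. Put
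\[
L'=L_{f_\nu},\qquad X=\tau_\nu^{-1}(L'),\qquad h_X=h_{L'}\circ\tau_\nu-\rho_\nu.
\]
Then $X\simeq\tau_P^{-1}(L)\simeq\cE$. For large $\nu$ we have $L'\cap U=L_f\cap U$, and $X=L'$ as branes outside $\{|p|<r\}$. Each of the lists
\begin{equation}\label{e:lists}
(K,\cP,X,L),\qquad(K,L',L)
\end{equation}
is pairwise transverse. Every intersection point within a list is either \emph{inner}, lying in $\{|p|<r\}$, or \emph{outer}, lying outside $U$. We write $CF=CF^\inn\oplus CF^\out$ as vector spaces. Points on $P$ are inner, and all points for the second list are outer.

We adjoin $K_1,K_2,K_3,X,L$ to $\cF$ as in Section \ref{ss:local}. For subsequences of \eqref{e:lists} we use no Hamiltonian perturbation, and generic almost complex structures satisfying \eqref{e:tame}. We use the same ones for $(K,X,L)$ and $(K,L',L)$, and for their corresponding subsequences. Genericity makes nonconstant polygons regular. The only constant polygons with more than two vertices are the triangles of Lemma \ref{l:triangle}, which are regular as well.

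\subsection{The low energy operations}

As $\nu\to\infty$, the actions of all generators for \eqref{e:lists} approach a fixed finite set $W\subset\R$. For inner points this follows from \eqref{e:rho}, since primitives are constant on $P$ and on each fiber in $\Lambda$. The actions in $CF(K,L')$ tend to those in $CF(K,L)$. The actions in $CF(L',L)$ approach the critical values of $f$, which are $0$ and the $f(m_i)$.

Decrease $\hbar$ so that every nonzero number $w_1+\dots+w_d-w_0$, with $w_j\in W$ and $1\le d\le3$, has absolute value at least $2\hbar$. For large $\nu$, each action is at distance less than $\hbar/4$ from a unique element of $W$, which we call the \emph{weight} of the generator. We fix such a $\nu$, large enough that $\|\rho_\nu\|<\hbar/2$, that \eqref{e:gap} holds for $f_\nu$, and that
\begin{equation}\label{e:degree}
\text{every generator of $CF(L',L)$ of nonzero weight has degree $n$.}
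\end{equation}
The last condition holds because these generators are the perturbations of the points $m_i$.

By \eqref{e:area}, the operations $\mu^1,\mu^2,\mu^3$ for \eqref{e:lists} do not increase total weight. Their weight preserving parts $\bar\mu^d$ count exactly the polygons of area less than $\hbar$.

\begin{prop}\label{p:low}
The operations $\bar\mu^d$ for $(K,\cP,X,L)$ have the following properties.
\begin{enumerate}
\item They take inner inputs to inner outputs and outer inputs to outer outputs, and they vanish on mixed inputs.
\item With $V=CF(\cP,X)$, the product $\bar\mu^2$ gives bijections
\[
V\otimes_\Gamma CF(K,\cP)\to CF^\inn(K,X),\qquad CF^\inn(X,L)\to\Hom_\Gamma\big(V,CF(\cP,L)\big).
\]
\item There is $e\in CF^\out(X,L)$, of degree $0$ and weight $0$, such that $\bar\mu^1(e)=0$ and
\[
\bar\mu^2(e,\cdot):CF^\out(K,X)\to CF(K,L)
\]
is an isomorphism on $\bar\mu^1$-cohomology for each of the three branes $K$.
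\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{l:barrier}, a polygon of area less than $\hbar$ lies on one side of $\{|p|=2r\}$.

(2) A triangle that contributes to either map lies in $U$. Its sides lie on $P$, on a component $Z$ of $X\cap U$, and on a fiber $F$ of $K\cap U$ or $L\cap U$. Conversely, extend $F$, $Z$ and $J|_U$ to $T^*P$. By \eqref{e:area}, every holomorphic triangle there with sides on $F$, $P$ and $Z$ has area at most $2\|\rho_\nu\|<\hbar$. It therefore lies in $U$, is regular, and is counted by $\bar\mu^2$. So each map is the direct sum, over the pairs $(F,Z)$, of the bijections in Corollary \ref{c:local}.

(3) The branes $X$ and $L'$ agree outside $\{|p|<r\}$. By Lemma \ref{l:barrier}, the outer operations $\bar\mu^d$ for $(K,X,L)$ thus equal the operations $\bar\mu^d$ for $(K,L',L)$. They count the same polygons, with the same signs and parallel transports.

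Take $e\in CF^0(L',L)$ from Lemma \ref{l:cont}. It has weight $0$ by \eqref{e:degree}, so $\mu^1(e)=0$ in $CF(L',L)$ implies $\bar\mu^1(e)=0$. The weights in $CF(K,L')$ and $CF(K,L)$ are the actions in $CF(K,L)$. If two of them differ by $\gamma>0$, then $\gamma>4\|f_\nu\|$ and $\gamma\ge2\hbar$, so the corresponding actions differ by more than $\gamma-\hbar/2\ge3\gamma/4>3\|f_\nu\|$. Hence none of the maps and homotopies in Lemma \ref{l:cont} increases weight. Taking their weight preserving parts proves the claim.
\end{proof}

\subsection{The degree zero cocycle}

Tensor products and $\Hom_\Gamma$ spaces inherit weights, by addition and subtraction. In this way $\cD$ has a finite filtration by weight. The differential $\bar d$ of the associated graded complex is given by the formula for $d$, with $\bar\mu$ in place of $\mu$.

\begin{prop}\label{p:cocycle}
There is a cocycle $(c,k)\in\cD^0$ such that $c-e$ and $k$ have only terms of negative weight.
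\end{prop}

\begin{proof}
By Proposition \ref{p:low}(1), the complex $(\cD,\bar d)$ is the direct sum of
\[
CF^\inn(X,L)\oplus\Hom_\Gamma\big(V,CF(\cP,L)\big)[-1]\qquad\text{and}\qquad CF^\out(X,L).
\]
The first summand is acyclic, since by Proposition \ref{p:low}(2) it is the shifted cone of a bijection. In nonzero weights the second summand is concentrated in degree $n\ne1$, by \eqref{e:degree}. So each graded piece of negative weight has $H^1=0$. By induction along the filtration, the subcomplex $\cD_{<0}\subset\cD$ spanned by the elements of negative weight has $H^1(\cD_{<0})=0$.

By Proposition \ref{p:low}(1) and (3), we have $\bar d(e,0)=0$. Thus $d(e,0)$ is a degree one cocycle of $\cD_{<0}$, and it equals $d\beta$ for some $\beta\in\cD^0_{<0}$. Put $(c,k)=(e,0)-\beta$.
\end{proof}

\subsection{The quasi-isomorphism}

\begin{proof}[Proof of Theorem \ref{t:main}]
Form the cone $\cC$ from the cocycle of Proposition \ref{p:cocycle}. The complex $\cC(K)$ in \eqref{e:cone} has a finite filtration by weight. Its associated graded complex is obtained by replacing $\mu$ with $\bar\mu$ and $(c,k)$ with $(e,0)$. By Proposition \ref{p:low}(1), the term $\bar\mu^3(e,v,y)$ vanishes, and so does $\bar\mu^2(e,x)$ for inner $x$. Up to shifts, the associated graded complex is therefore the direct sum of the cones of
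\[
V\otimes_\Gamma CF(K,\cP)\xrightarrow{\ \bar\mu^2\ }CF^\inn(K,X)
\qquad\text{and}\qquad
CF^\out(K,X)\xrightarrow{\ \bar\mu^2(e,\cdot)\ }CF(K,L).
\]
Both cones are acyclic, by Proposition \ref{p:low}(2) and (3). Hence $\cC(K_j)$ is acyclic for $j=1,2,3$. Since $K_1\simeq\cP$, $K_2\simeq\cE\simeq X$ and $K_3\simeq L$, Lemmas \ref{l:T} and \ref{l:test} give
\[
T(\cE)\simeq T(X)\simeq L\simeq\tau_P(\cE).\qedhere
\]
\end{proof}

\end{document}
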